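# Sharp mass thresholds for scattering in the isosceles three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the planar isosceles three-body problem with masses $1,1,m$, positive energy and regularized binary collisions. Moeckel, using Simó's numerical study of triple collision, found large sets of initial and final shapes that are related by scattering. We prove converses. The scattering relation is dense if and only if $m>\epsilon_1$. Every nondegenerate triangle scatters to every shape if and only if $m>\epsilon_2$. For equal masses we determine the exact scattering image of every non-obtuse triangle. The proofs include the critical masses and use no numerical integration.

## 1. Introduction

Let $2x\ge0$ be the base of the triangle and $y$ its signed height. Put $M=m+2$, $\mu=m/M$ and $\rho=\sqrt{x^2+y^2}$. The equations of motion are
$$\ddot x=-\frac1{4x^2}-\frac{mx}{\rho^3},\qquad \ddot y=-\frac{My}{\rho^3}.\tag{1}$$
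They conserve half the total energy,
$$h=\tfrac12(\dot x^2+\mu\dot y^2)-U,\qquad U=\frac1{4x}+\frac m\rho .$$
Binary collisions are regularized as elastic bounces.

The size $r$ and the shape $\theta\in I=[-\frac\pi2,\frac\pi2]$ are defined by $x=r\cos\theta$ and $\sqrt\mu\,y=r\sin\theta$. This is the angle $\theta$ of [Mo]. The shape $\theta=0$ is collinear. The right triangles are $\pm\kappa$ and the equilateral triangles are $\pm\ell$, where
$$\tan\kappa=\sqrt\mu,\qquad \tan\ell=\sqrt{3\mu}.$$

A *scattering solution* is a solution with $h>0$ and no triple collision. It has limit shapes $\theta_\pm$ as $t\to\pm\infty$. For $|\theta|<\frac\pi2$, let $\mathcal S(\theta)\subset I$ be the set of values $\theta_+$ of scattering solutions with $\theta_-=\theta$. By scaling, this set does not depend on $h$. By reflection, $\mathcal S(-\theta)=-\mathcal S(\theta)$.

### Previous results

For the Newtonian $n$-body problem, Duignan, Moeckel, Montgomery and Yu [DMMY] showed that the scattering image of a generic shape has nonempty interior. For planar strong-force potentials, Lie and Yu [LY] showed that any two collision-free shapes are related. Yu [Y] has existence results for the anisotropic Kepler problem.

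For problem (1), the best results I know are Moeckel's [Mo, §9]. They take as input Simó's numerical description [S] of the triple collision manifold, which has bifurcations at $\epsilon_1\approx0.378532$ and $\epsilon_2\approx2.661993$. They state:

- If $m<\epsilon_1$ and $\theta\ge0$, then $\mathcal S(\theta)\supset[-\frac\pi2,0]\setminus\{-\theta\}$.
- If $\epsilon_1<m<\epsilon_2$, then $\mathcal S(\theta)\supset I\setminus\{-\theta\}$.
- If $m>\epsilon_2$, then $\mathcal S(\theta)=I$, provided that $\theta\neq0$ or $m<55/4$.

All three are existence statements. The experiments in [Mo] suggest that some shapes are missed, but no pair is proved to be unrelated.

### The new result

**Theorem.** *There are constants $0<\epsilon_1<1$ and $7/5\le\epsilon_2<\infty$ with the following properties. Throughout, $|\theta|<\frac\pi2$.*

**(A)** *If $m>\epsilon_1$, then $\mathcal S(\theta)\supset I\setminus\{-\theta\}$ for every $\theta$. If $m\le\epsilon_1$, then $\mathcal S(\theta)\supset[-\frac\pi2,0]\setminus\{-\theta\}$ for $\theta\ge0$, but*
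$$\mathcal S(\theta)\cap[\ell,\tfrac\pi2]=\emptyset\quad\text{for all }\theta\ge\ell .$$

**(B)** *If $m>\epsilon_2$, then $\mathcal S(\theta)=I$ for every $\theta\ne0$. If $m\le\epsilon_2$, then*
$$-\theta\notin\mathcal S(\theta)\quad\text{for }\kappa\le|\theta|\le\ell .$$

**(C)** *If $m\le7/5$, every scattering solution with $|\theta_\pm|<\frac\pi2$ has exactly one binary collision, and $-\theta\notin\mathcal S(\theta)$ for all $|\theta|\ge\kappa$.*

**(D)** *$\mathcal S(0)=I$ if $\epsilon_2<m<55/4$, but $\mathcal S(0)=I\setminus\{0\}$ for all sufficiently large $m$.*

This gives the two equivalences in the abstract, and the following consequences.

- $\ell\in\mathcal S(\ell)$ if and only if $m>\epsilon_1$, and $-\ell\in\mathcal S(\ell)$ if and only if $m>\epsilon_2$.
- For equal masses, $\mathcal S(\theta)=I\setminus\{-\theta\}$ for every non-obtuse triangle $\theta$.
- Since $\ell\to0$ as $m\to0$, the proportion of related pairs in $I^2$ tends to $\frac12$. So Moeckel's half interval is asymptotically optimal.

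All the nonexistence statements are new, as are the collision count and the treatment of $m=\epsilon_1,\epsilon_2$. For noncritical masses the existence statements are Moeckel's; here they are proved without numerical input. The thresholds are defined in §3, and they are the masses that Simó computed.

The theorem leaves two kinds of pairs undecided: some pairs $(\theta,-\theta)$ and, for $m\le\epsilon_1$, pairs of the same sign with $\min|\theta_\pm|<\ell$.

The main new tool is Lemma 7, which compares positive-energy orbits with zero-energy subsolutions. Several other ingredients adapt known ideas:

- The variables are McGehee's [Mc], and the function $Q$ appears in [Y].
- Zero-energy thresholds in the degree of homogeneity were studied in [BTV].
- Lemma 4 reflects the splitting of the three-body action into Kepler actions, as in [V].
- The displaced path in Lemma 5(a) is of the kind used in [FT].
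- Convexity in squared variables, used in Proposition 10, is the device of [BO].

## 2. Preliminaries

Unfold the shape angle to $\phi\in\mathbb R$ by
$$x=r|\cos\phi|,\qquad \sqrt\mu\,y=r\sin\phi,$$
so that $\phi$ passes strictly monotonically through $\frac\pi2+\pi\mathbb Z$ at binary collisions.

We use the following standard facts about regularized solutions with $h\ge0$; see [Mo, §§3, 5]. In the absence of triple collision they exist for all time, and they depend continuously on initial data on compact time intervals. Binary collisions are isolated, and $U$ is locally integrable in time. The quantities $r,\dot r,y,\dot y$ and
$$H=\dot x^2-\frac1{2x}$$
are continuous through binary collisions.

We have $U=V(\phi)/r$, where
$$V(\phi)=\frac1{4|\cos\phi|}+\frac m{\sqrt{1+(2/m)\sin^2\phi}} .$$
This function is even and $\pi$-periodic, with $V'<0$ on $(0,\ell)$ and $V'>0$ on $(\ell,\frac\pi2)$. Its minimum set is $\Lambda=\pm\ell+\pi\mathbb Z$. Also $V(0)=m+\frac14$ and $V''(0)=-\frac74$. We freely use the symmetries $t\mapsto-t$, $\phi\mapsto-\phi$ and $\phi\mapsto\phi+\pi$.

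Put $\nu=\sqrt r\,\dot r$ and $w=r^{3/2}\dot\phi$. At a binary collision $w$ is infinite and does not change sign. The energy relation lets us define
$$Q=\tfrac12w^2-V=hr-\tfrac12\nu^2 .$$
The equations of motion give
$$\frac{d}{dt}(r\dot r)=2h+U,\quad \frac d{dt}(r^2\dot\phi)=\frac{V'}r,\quad r^{3/2}\dot\nu=\tfrac12w^2+hr,\quad r^{3/2}\dot Q=-\tfrac12\nu w^2.\tag2$$
Where $w>0$ we may take $\phi$ as the independent variable, and then
$$\nu'=\frac w2+\frac{hr}w,\qquad \frac{r'}r=\frac\nu w,\qquad Q'=-\frac{\nu w}2 .\tag3$$

By (2), a scattering solution has a unique *pericentre*, the time at which $\nu=0$. Moreover $r$ grows at least linearly in $|t|$.

For $a\in\mathbb R$ and $h\ge0$, let $\phi_{a,h}(t)$ be the angle of the solution with $r=1$, $\nu=0$, $\phi=a$ and $w>0$ at $t=0$.

**Lemma 1.** *For $h>0$, the function $\phi_{a,h}$ extends continuously to $[-\infty,\infty]$ and depends continuously on $(a,h)$ in the supremum norm. As $h\to\infty$, we have $\sup_t|\phi_{a,h}(t)-a|\le\frac\pi2+o(1)$, uniformly in $a$.*

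*Proof.* The first identity in (2) gives $r^2\ge1+2ht^2$ and $(r\dot r)^2\ge2h(r^2-1)$. Hence $\nu^2\ge2h(r-1/r)$ and $w^2\le2V+2h/r$. Let $G_h(\phi)=\int_0^\phi(1+h^{-1/4}\sqrt V)^{-1}$. On each side of the pericentre,
$$\Big|\frac{d}{dr}G_h(\phi)\Big|\le\frac{1+\sqrt{rV/h}}{(1+h^{-1/4}\sqrt V)\,r\sqrt{r^2-1}}\le\frac{1+h^{-1/4}\sqrt r}{r\sqrt{r^2-1}} .$$
The right side has integral $\frac\pi2+O(h^{-1/4})$ over $(1,\infty)$. The map $G_h$ is a homeomorphism of $\mathbb R$ that depends continuously on $h$. So $\phi_{a,h}(t)$ converges as $t\to\pm\infty$, locally uniformly in $(a,h)$. The last claim follows because $G_h'$ is periodic and tends to $1$ in $L^1_{\rm loc}$. ∎

If $|\theta_+|<\frac\pi2$, the acceleration is $O(t^{-2})$, and so
$$(\dot x,\sqrt\mu\,\dot y)=\sqrt{2h}\,(\cos\theta_+,\sin\theta_+)+O(1/t).\tag4$$

**Lemma 2.** *Consider a scattering solution. If $w(t_1)=0$ at a time $t_1$ after the pericentre, then $\phi(t)\notin\Lambda$ for $t_1<t\le\infty$. Consequently $w\neq0$ strictly between any two times of $[-\infty,\infty]$ at which $\phi\in\Lambda$.*

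*Proof.* If $w$ vanished at a critical point of $V$, the solution would be homothetic and would have a triple collision. In particular $w$ does not vanish on an interval, so $Q$ decreases strictly after the pericentre. For $t\ge t_2>t_1$ we get
$$V(\phi(t))\ge-Q(t_2)>-Q(t_1)\ge V(\ell).$$
This proves the first claim. The second follows by time reversal, since $w\ne0$ at the pericentre. ∎

## 3. The thresholds

Put $v=\sqrt{2V(\ell)}$. At zero energy, (3) becomes
$$\nu'=\tfrac12\sqrt{2V-\nu^2}.\tag5$$
For $\nu$ in a compact subset of $(-v,v)$, the right side is locally integrable in $\phi$ and uniformly Lipschitz in $\nu$. So uniqueness, comparison and continuous dependence hold there.

Let $J=[b_-,b_+]$ with $b_\pm\in\Lambda$. We make three definitions.

- $J$ is *passable* if (5) has a solution with $|\nu|<v$ on $J$.
- A *subsolution* is an absolutely continuous function $n$ with $n^2+4n'^2\le2V$ almost everywhere.
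- A *barrier* on $J$ is a subsolution with $n(b_\pm)=\pm v$.

We need three intervals:
$$J_0=[\ell,\pi+\ell],\qquad J_1=[-\ell,\pi+\ell],\qquad J_2=[\ell,2\pi-\ell].$$

**Lemma 3.** *$J$ carries a barrier if and only if it is not passable. On $J_1$ and $J_2$, the barrier can be chosen nondecreasing and zero at the midpoint.*

*Proof.* Suppose that $n$ is a barrier and that $\nu$ solves (5) with $|\nu|<v$ on $J$. Comparison gives $n\le\nu$, which is false at $b_+$.

Conversely, suppose that $J$ is not passable. For $a\in J$, let $\nu_a$ solve (5) with $\nu_a(a)=0$, continued by the constants $\pm v$ once it reaches them. This is a nondecreasing subsolution. The sets
$$\{a:\nu_a(b_+)<v\}\ni b_+,\qquad \{a:\nu_a(b_-)>-v\}\ni b_-$$
are open in $J$ and disjoint. So some $a$ lies in neither, and then $\nu_a$ is a barrier. For $J_1$ and $J_2$, the midpoint lies in both sets or in neither, by symmetry. Hence it lies in neither. ∎

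It is useful to describe barriers in the coordinates $(x,y)$. The sector $\{\phi\in J_i\}$ consists of two or three sheets glued along rays in $\{x=0\}$. It is bounded by rays $y=\pm\sqrt3x$ and does not depend on $m$. For $F=2\sqrt{Mr}\,n(\phi)$, the barrier conditions become
$$\frac{F_x^2}{2+m}+\frac{F_y^2}m\le\frac1{2x}+\frac{2m}\rho,\qquad F=\pm2(1+2m)\sqrt x\ \text{ on }\{\phi=b_\pm\}.\tag6$$

**Lemma 4.** *If $J_i$ carries a barrier for the mass $m$, then it carries one for every smaller mass.*

*Proof.* Let $0<k<1$ and let $F$ satisfy (6). Define $F_0=-2\sqrt x$ on the first sheet, $F_0=2\sqrt x$ on the last sheet, and $F_0=0$ on the middle sheet if there is one. Then $\tilde F=kF+(1-k)F_0$ is continuous and homogeneous of degree $\frac12$. Its boundary values are $\pm2(1+2km)\sqrt x$. By convexity of $(a,b)\mapsto a^2/b$,
$$\frac{\tilde F_x^2}{2+km}+\frac{\tilde F_y^2}{km}\le k\Big(\frac{F_x^2}{2+m}+\frac{F_y^2}m\Big)+(1-k)\frac{F_{0,x}^2}2\le\frac1{2x}+\frac{2km}\rho .$$
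So $\tilde F$ satisfies (6) for the mass $km$. ∎

Passability is an open condition in $m$. Therefore there are $\epsilon_1,\epsilon_2\in[0,\infty]$ such that
$$J_i\text{ is passable}\iff m>\epsilon_i\qquad(i=1,2).$$
Equation (5) also describes the flow on the triple collision manifold. There, passability means that the unstable branch of the rest point $(b_-,-v)$ gets past $b_+$. So these are the transitions computed in [S]. We do not use their numerical values.

The next lemma is proved by explicit computation in §8.

**Lemma 5.**

(a) *$J_0$ is passable for every $m$.*

(b) *$\epsilon_1<1$.*

(c) *$\epsilon_1>0$.*

(d) *$\epsilon_2<\infty$.*

(e) *For large $m$ there is a $C^1$ subsolution on $[0,\pi]$ with $n(0)=0$, $n(\pi)=\sqrt{2V(\pi)}$ and $n'>0$ on $[0,\pi)$.*

## 4. Passable intervals produce scattering

**Proposition 6.** *Let $[b_-,b_+]$ be passable. Let $e_+$ be the first point of $\frac\pi2\mathbb Z$ above $b_+$, and let $e_-$ be the last such point below $b_-$. If*
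$$e_-<A<B<e_+,\qquad B-A>\pi,$$
*then some scattering solution has $\phi(-\infty)=A$ and $\phi(\infty)=B$. The value $B=e_+$ is also allowed if $e_+\in\frac\pi2+\pi\mathbb Z$ or $m<55/4$. The same holds for $A=e_-$.*

*Proof.* **Step 1: zero energy.** Take a solution of (5) with $|\nu|<v$ on $[b_-,b_+]$. Extend it, if necessary, to its zero $a^*$. We claim that, for $a\ge a^*$,
$$\sup_{t\ge0}\phi_{a,0}(t)\ge e_+ ,$$
and that $\phi_{a,0}$ exceeds $e_+$ in finite time if $e_+\in\frac\pi2+\pi\mathbb Z$ or $m<55/4$.

By comparison, the orbit enters $\{\phi>b_+\}$ with $w>0$. Since $V'>0$ on $(b_+,e_+)$, (2) shows that $w$ stays positive until the orbit reaches $e_+$. Suppose it never does, so that $\phi$ increases to some $\phi_\infty\le e_+$.

By (5), $\nu$ has a finite limit, so $w$ has a limit in $[0,\infty]$. Since $r\to\infty$ and $r'/r=\nu/w$, this limit is $0$. In particular $V(\phi_\infty)<\infty$. The identity $(w^2)'=2V'-\nu w$ now forces $V'(\phi_\infty)=0$. So $\phi_\infty=e_+\in\pi\mathbb Z$.

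Put $d=e_+-\phi$ and $k=w/d$. Since $w'\ge-\nu/2$, the function $k$ is bounded near $e_+$. On the other hand,
$$d\cdot k'=k+\frac{V'}{kd}-\frac\nu2\ \ge\ 2\sqrt{V'/d}-\frac\nu2\ \longrightarrow\ \sqrt7-\tfrac12\sqrt{2m+\tfrac12}.$$
If $m<55/4$ this limit is positive, so $k\to\infty$, a contradiction. This proves the claim. The symmetric claim holds in backward time for $a\le a^*$.

**Step 2: stopped limit angles.** For $h>0$ define
$$\Phi_+(a,h)=\begin{cases}e_+&\text{if }\max_{[0,\infty]}\phi_{a,h}\ge e_+,\\ \phi_{a,h}(\infty)&\text{otherwise.}\end{cases}$$
Define $\Phi_-$ symmetrically, using $e_-$ and negative times.

An orbit that meets $e_+$ at a finite time crosses it. So if the maximum equals $e_+$, then $\phi_{a,h}(\infty)=e_+$. Together with Lemma 1, this shows that $\Phi_\pm$ are continuous. It suffices to find a common zero of $f=\Phi_+-B$ and $g=A-\Phi_-$.

**Step 3: degree.** Consider $(f,g)$ on the rectangle $[e_-,e_+]\times[h_0,h_1]$. On the right side $f>0$, and on the left side $g>0$. By Lemma 1, $f+g<0$ on the top side if $h_1$ is large.

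For $a\ge a^*$, Step 1 gives a time at which the zero-energy orbit has $\phi>\max(B,b_+)$, $\phi\neq e_+$ and $w>0$. The same holds for parameters near $(a,0)$. By (2), the angles of these nearby orbits keep increasing as long as they are below $e_+$. Hence $f>0$ near $(a,0)$. Likewise $g>0$ near $(a,0)$ for $a\le a^*$. By compactness, $\max(f,g)>0$ on the bottom side if $h_0$ is small.

Thus the top side joins the quadrant $\{f>0>g\}$ to the quadrant $\{g>0>f\}$ and avoids the closed positive quadrant. The other three sides return and avoid the closed negative quadrant. The winding number is $\pm1$, so $(f,g)$ has a zero.

In the endpoint case $B=e_+$, Step 1 gives $\Phi_+=e_+$ near each $(a,0)$ with $a\ge a^*$. So one rectangle works for a whole sequence $B_j\uparrow e_+$. By Lemma 1, a limit point of the corresponding zeros gives the required solution. The case $A=e_-$ is treated in the same way, simultaneously if necessary. ∎

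## 5. Barriers obstruct scattering

A barrier is a zero-energy object. At positive energy, $\nu$ can exceed $v$ while the orbit still crosses $\Lambda$, so comparing $\nu$ with $n$ does not stop the orbit. The next lemma shows that a barrier still stops it over angles larger than $\pi/\sqrt3$.

**Lemma 7.** *Let $n\ge0$ be a subsolution on $[a,b]$, where $V'(b)=0$ and $n(b)^2=2V(b)$. Put $z=\sqrt{2V-n^2}$. Suppose a scattering solution has $w>0$ on $(t_0,t_1)$, where $t_1\le\infty$, and that*
$$\phi(t_0)=a,\qquad\phi(t_1)=b,\qquad\nu(t_0)\ge n(a).$$
*Then $\nu>n$ and $w>z$ on $(a,b)$. The angle $\alpha\in(0,\frac\pi2)$ defined by*
$$\tan^2\alpha=\frac{\nu^2-n^2}{w^2-z^2}$$
*satisfies $\alpha'\ge\sqrt3/2$ almost everywhere, and $\alpha'\ge1$ almost everywhere on $\{\tan\alpha\le\nu/w\}$. In particular $b-a\le\pi/\sqrt3$.*

*Proof.* Put $\eta=\nu^2-n^2$ and $\delta=w^2-z^2=2Q+n^2$. Both are locally absolutely continuous, also across binary collisions, and $\eta+\delta=2hr$. From (3) and $2|n'|\le z$ we obtain
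$$(\nu-n)'\ge\frac{w-z}2+\frac{hr}w,\qquad \delta'\le-(\nu w-nz)=-(\nu-n)w-\frac{n\delta}{w+z}.\tag7$$
Near any point where $\nu=n$ we have $\delta>0$, so $\nu-n$ is strictly increasing there. Hence $\nu>n$ on $(a,b)$.

By (7), $\delta$ is then strictly decreasing near each of its zeros in $(a,b)$. Suppose $\delta\le0$ somewhere. Then $w<z$ from that point up to $b$. Near $b$ we have
$$|(z^2)'|\le2|V'|+nz\le C(b-\phi)+Cz,\qquad z(b)=0.$$
So $Z=\max_{[b-d,b]}z$ satisfies $Z^2\le Cd^2+CdZ$, and therefore $z=O(b-\phi)$. It follows that $\int^bd\phi/w=\infty$. But this integral equals $\int^{t_1}r^{-3/2}dt$, which is finite. Hence $\delta>0$ on $(a,b)$.

Differentiate $\delta=2hr\cos^2\alpha$ logarithmically. By (3) and (7),
$$2\tan\alpha\cdot\alpha'\ge\frac\nu w+\frac{\nu w-nz}\delta .$$
Write $(\nu,n)=\sqrt\eta\,(\cosh s_1,\sinh s_1)$ and $(w,z)=\sqrt\delta\,(\cosh s_2,\sinh s_2)$, and put $s=|s_1-s_2|$. Dividing by $\tan\alpha=\sqrt{\eta/\delta}$ gives
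$$2\alpha'\ge\frac{\cosh s_1}{\cosh s_2}+\cosh s\ge e^{-s}+\cosh s=\tfrac32e^{-s}+\tfrac12e^{s}\ge\sqrt3 .$$
If $\tan\alpha\le\nu/w$, then $\cosh s_1\ge\cosh s_2$, and the first inequality gives $2\alpha'\ge2$. ∎

**Proposition 8.** *Let $i\in\{1,2\}$ and $m\le\epsilon_i$. For no scattering solution does $\phi([-\infty,\infty])$ contain an interval $J_i+k\pi$ with $k\in\mathbb Z$.*

*Proof.* Suppose it does. By Lemma 2, $w\ne0$ during the passage. By symmetry we may assume that $k=0$, that $w>0$, and that $\nu\ge0$ at the midpoint of $J_i$. Apply Lemma 7 on the right half of $J_i$, with the barrier of Lemma 3.

For $J_2$, the half has length $\pi-\ell>2\pi/3$. For $J_1$ with $m\ge\frac14$, we have $\ell\ge\pi/6$, so the half has length $\frac\pi2+\ell\ge2\pi/3$. Both cases contradict Lemma 7, because $2\pi/3>\pi/\sqrt3$.

It remains to treat $J_1$ with $m<\frac14$. Put $\psi=\phi-\frac\pi2$ and $\chi=\arctan(\nu/w)$. Consider the arc $0<\psi\le\frac\pi2-\ell$, on which $y\ge\sqrt3x$. There $(\dot x,\sqrt\mu\,\dot y)$ is a positive multiple of $(\cos(\psi-\chi),-\sin(\psi-\chi))$. In particular $\dot x>0$. We claim that on this arc
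$$\psi-\chi\le0.7\,\ell .\tag8$$

This is clear when $\dot y\ge0$, which holds at the initial collision because $\nu\ge0$ there. Otherwise let $t_*$ be the earlier time at which $\dot y=0$. Since $0\le-\ddot y\le M/y^2$, after $t_*$ we have
$$\dot y^2\le\frac{2M}y,\qquad -\dot y\le\frac{M(t-t_*)}{y^2}.$$
The energy relation then gives
$$\dot x^2\ge\frac1{2x}-2m\Big(\frac1y-\frac1\rho\Big)\ge\frac1x\Big[\frac12-\frac12\Big(\frac1{\sqrt3}-\frac12\Big)\Big]\ge\frac{0.46}x .$$
Hence $t-t_*\le\frac23x^{3/2}/\sqrt{0.46}$, and
$$-\frac{\dot y}{\dot x}\le\frac{2M}{3\cdot0.46}\,\frac{x^2}{y^2}<1.09 .$$
Since $\ell\le\pi/6$, we have $\sqrt\mu=\tan\ell/\sqrt3\le2\ell/\pi$. So $\tan(\psi-\chi)<1.09\cdot2\ell/\pi<0.7\ell$, which proves (8).

Wherever $\psi-\alpha>0.7\ell$ on this arc, (8) gives $\alpha<\chi$, and so $\alpha'\ge1$. Since $\psi-\alpha<0.7\ell$ for small $\psi$, it follows that $\psi-\alpha\le0.7\ell$ on the whole arc. Thus $\alpha\ge\frac\pi2-1.7\ell$ at $\phi=\pi-\ell$.

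On the remaining interval, of length $2\ell$, the angle $\alpha$ gains at least $\sqrt3\,\ell>1.7\ell$. This contradicts $\alpha<\frac\pi2$. ∎

## 6. Solutions with one binary collision

Between collisions, $x$ is strictly concave. So every scattering solution has at least one binary collision. Also
$$\dot H=-\frac{2mx\dot x}{\rho^3}.\tag9$$
In this section we write $p=y/x$, $c=x/\rho$, $s=y/\rho$ and $d\tau=x^{-3/2}dt$.

**Proposition 9.** *If $m\le7/5$, a scattering solution with $|\theta_\pm|<\frac\pi2$ has exactly one binary collision.*

*Proof.* Suppose it has two. Then $\dot x(t_0)=0$ at some time $t_0$. By symmetry we may assume $y\ge0$ and $\dot y\ge0$ at $t_0$. Whenever $H\le0$, the energy relation gives
$$x\dot y^2>2Mc.\tag{10}$$
So $\dot y$ stays positive as long as $H\le0$.

Put $u=-\sqrt x\,\dot x$. From $t_0$ to the next collision we have $u\ge0$ and
$$u_\tau=\tfrac14+mc^3-\tfrac12u^2,\qquad s_\tau=c^3(\sqrt x\,\dot y+pu).$$
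The inequality $u\le s/\sqrt2$ holds at $t_0$, and it implies $H\le0$. At a point of equality, (10) gives
$$\Big(\frac s{\sqrt2}-u\Big)_\tau>c^2\Big[\sqrt M\,c^{3/2}+\frac14-\frac{c^2}2-mc\Big].$$
The bracket decreases with $m$. At $m=7/5$ it is at least $1.3c^{3/2}+\frac14-1.4c$. This is positive, since the arithmetic–geometric mean inequality gives
$$1.3c^{3/2}+\tfrac14\ge3(0.65^2/4)^{1/3}c>1.41c .$$
So $u\le s/\sqrt2$ persists, and $H\le0$ up to the collision.

After the collision, (9) shows that $H$ decreases strictly while $\dot x>0$. Hence $x$ stays bounded and $\dot x$ vanishes again, still with $y>0$ and $\dot y>0$. Repeating the argument gives infinitely many collisions in forward time. This contradicts $|\theta_+|<\frac\pi2$. ∎

**Proposition 10.** *Let $m>0$ be arbitrary. If a scattering solution has exactly one binary collision and $\kappa\le|\theta_-|<\frac\pi2$, then $\theta_+\ne-\theta_-$.*

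*Proof.* Suppose $\theta_+=-\theta_-$. The zeros of $y$ are simple, and their number is finite and odd.

**Step 1: $y$ has exactly one zero.** By time reversal, it suffices to exclude two zeros after the collision. On that half-line $x$ is concave and tends to infinity, so $\dot x>0$. By (9), $H$ decreases to a nonnegative limit. Hence $\sqrt x\,\dot x\ge1/\sqrt2$. From (1),
$$p_{\tau\tau}+\tfrac12\sqrt x\,\dot x\;p_\tau=-P'(p),\qquad P(p)=-\frac{p^2}8-\frac2{\sqrt{1+p^2}} .$$
The function $P$ is even. It increases on $[0,\sqrt3]$ and decreases afterwards. The quantity $\mathcal E=\frac12p_\tau^2+P(p)$ satisfies $\mathcal E_\tau\le-p_\tau^2/(2\sqrt2)$.

Suppose there are two zeros after the collision, and let $t_1$ maximize $|p|$ between the last two. Then $pP'(p)\ge0$ at $t_1$. So $|p(t_1)|\le\sqrt3$ and $\mathcal E(t_1)=P(p(t_1))\le P(\sqrt3)$.

Since $|\theta_+|\ge\kappa$, after the last zero $|p|$ reaches $1$, either in finite time or in the limit. Until then $\mathcal E\ge P(1)$. In particular $|p(t_1)|\ge1$, so $p$ traverses $[-\frac12,\frac12]$, and it does so with $p_\tau^2\ge2(P(1)-P(\frac12))$. During this traverse $\mathcal E$ loses at least
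$$\tfrac12\sqrt{P(1)-P(\tfrac12)}>0.26 .$$
But the available loss is at most $P(\sqrt3)-P(1)<0.17$. This is a contradiction.

**Step 2: the two halves meet after reflection.** By symmetry, assume that $y(0)=0$, that $y>0$ for $t>0$, and that the collision occurs at a negative time. For $t\ge0$ consider the two solutions
$$\gamma_1(t)=(x(t),y(t)),\qquad\gamma_2(t)=(x(-t),-y(-t)).$$
By (4), they have the same limit velocity, and both of its components are positive. Their heights are concave and increase to infinity, so they are graphs $x=X_i(y)$. Along $\gamma_i$,
$$\tfrac12\dot y(\infty)^2=\tfrac12\dot y(0)^2-M\int_0^\infty\frac{y\,dy}{(X_i(y)^2+y^2)^{3/2}} .$$
The two integrals are therefore equal.

By concavity of $x(t)$, the function $X_1$ increases, while $X_2$ decreases up to the collision. So $X_2<X_1$ up to the collision. Equality of the integrals forces the graphs to meet later.

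**Step 3: they cannot meet.** Restart both solutions at the meeting point. Denote them by $\xi(t)$ and $\zeta(t)$ in the coordinates $(x,\sqrt\mu\,y)$. They stay in the open positive quadrant and satisfy $\ddot\xi_j/\xi_j=2\,\partial_j\mathcal U(\xi_1^2,\xi_2^2)$, where
$$\mathcal U(a_1,a_2)=\tfrac14a_1^{-1/2}+m(a_1+a_2/\mu)^{-1/2}$$
is convex. Put
$$\Pi=\sum_{j}\Big(\frac{\dot\xi_j}{\xi_j}-\frac{\dot\zeta_j}{\zeta_j}\Big)(\xi_j^2-\zeta_j^2).$$
Then
$$\dot\Pi=\sum_j\Big(\frac{\ddot\xi_j}{\xi_j}-\frac{\ddot\zeta_j}{\zeta_j}\Big)(\xi_j^2-\zeta_j^2)+\sum_j\Big(\frac{\dot\xi_j}{\xi_j}-\frac{\dot\zeta_j}{\zeta_j}\Big)^2(\xi_j^2+\zeta_j^2).$$
The first sum is nonnegative by convexity. We have $\Pi(0)=0$, and (4) gives $\Pi=O(t^{-1}\log^2t)\to0$. So the second sum vanishes identically, and $\xi\equiv\zeta$.

Following this one solution backward, it would both have and not have a collision before reaching $y=0$. This is a contradiction. ∎

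## 7. Proof of the Theorem

**Bounds on the thresholds.** Lemma 5 gives $0<\epsilon_1<1$ and $\epsilon_2<\infty$. Let $m>\epsilon_2$ and $0<\theta<\frac\pi2$. Proposition 6 for $J_2$, with $A=\theta$ and $B=2\pi-\theta$, gives a solution from $\theta$ to $-\theta$. It has at least two binary collisions. By Proposition 9, $\epsilon_2\ge7/5$.

**Existence.** Let $\theta_-+\theta_+\ne0$. By reflection we may assume that this sum is negative. Put $A=\theta_-$ and $B=\pi-\theta_+$, so that $B-A>\pi$.

If $m>\epsilon_1$, apply Proposition 6 to $J_1$, for which $(e_-,e_+)=(-\frac\pi2,\frac{3\pi}2)$. If $m\le\epsilon_1$ and $\theta_-\theta_+\le0$, reverse time if necessary so that $\theta_-\ge0$. Then apply Proposition 6 to $J_0$, for which $(e_-,e_+)=(0,\frac{3\pi}2)$. This proves the inclusions in (A).

For $m>\epsilon_2$, the pairs $(\theta,-\theta)$ with $\theta\ne0$ were obtained above. If also $m<55/4$, we may take $(A,B)=(0,2\pi)$. This proves the existence statements in (B) and (D).

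**Nonexistence in (A).** Suppose $m\le\epsilon_1$ and $\theta_\pm\ge\ell$. Then $y\to+\infty$ at both ends. Since $y$ is concave wherever it is nonnegative, $y(t_0)<0$ for some $t_0$. We may assume $\phi(t_0)\in(\pi,2\pi)$.

Both limits $\phi(\pm\infty)$ lie in $[\ell,\pi-\ell]+2\pi\mathbb Z$. So there are times $-\infty\le t_-<t_0<t_+\le\infty$ with $\phi(t_\pm)\in\{\pi-\ell,2\pi+\ell\}$. By Lemma 2, $\phi$ is strictly monotone between them. It therefore covers $J_1+\pi$, contrary to Proposition 8.

**Nonexistence in (B).** Suppose $m\le\epsilon_2$ and $|\theta_\pm|\le\ell$. Then all binary collisions lie between two times of $[-\infty,\infty]$ at which $\phi\in\Lambda$. By Lemma 2, $\phi$ is strictly monotone between these times. If there were two collisions, $\phi$ would cover some $J_2+k\pi$, contrary to Proposition 8. So there is exactly one collision, and Proposition 10 applies.

**Part (C)** follows from Propositions 9 and 10.

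**Nonexistence in (D).** Let $m$ be large, let $n$ be as in Lemma 5(e), and suppose $\theta_\pm=0$.

First suppose that $w(t_0)=0$ for some $t_0$, which we may take after the pericentre. By Lemma 2 and symmetry, we may assume $\phi(\infty)=\pi$ and $a=\phi(t_0)\in(\pi-\ell,\pi)$. Since $V'>0$ on this interval, $w>0$ until $\phi$ first reaches $\pi$, possibly at $t=\infty$. Moreover $\nu(t_0)^2=2V(a)+2hr>n(a)^2$. Lemma 7 gives $w>z\ge2n'$ on $(a,\pi)$. This is false near $a$.

So $w$ never vanishes, and we may assume that $\phi$ increases from $0$ to $k\pi$. If $k=1$, then $y$ is positive and strictly concave on $\mathbb R$, which is impossible. If $k\ge2$, then by symmetry we may assume that $\phi$ covers $[\pi,2\pi]$ with $\nu\ge0$ at $\phi=\pi$. Lemma 7, applied to $n(\phi-\pi)$, gives $\pi\le\pi/\sqrt3$. This is a contradiction. ∎

## 8. Proof of Lemma 5

Let $F$ satisfy (6). Along a graph $y(x)$ on which $\phi$ is strictly monotone, the Cauchy–Schwarz inequality gives
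$$|dF|\le\sqrt{\big(M+m\,y'(x)^2\big)\Big(\frac1{2x}+\frac{2m}\rho\Big)}\;|dx| .\tag{11}$$

**(a)** Suppose $J_0$ carries a barrier. Follow the line $y=1+\sqrt3x$ on the first sheet from $x=X$ to $x=0$. Then follow $y=1-\sqrt3x$ on the second sheet back to $x=X$.

The endpoints are at bounded distance from the boundary rays, where $|\nabla F|=O(X^{-1/2})$. So $F$ increases by $4(1+2m)\sqrt X+o(1)$ along the path. By concavity of the square root, the integrand in (11) is at most
$$\frac{1+2m}{\sqrt x}+2m\sqrt x\Big(\frac1\rho-\frac1{2x}\Big).$$
Let $X\to\infty$ and substitute $s=2x$. We obtain
$$0\le K:=\int_0^\infty\Big(G(s)-\frac2s\Big)\sqrt s\,ds,\qquad G(s)=\sum_\pm(s^2\pm\sqrt3s+1)^{-1/2}.$$
We have $G(1/s)=sG(s)$. Also, by Cauchy–Schwarz,
$$G^2\le\frac{4(1+s^2)}{1-s^2+s^4}\le4(1+s^2)^2 .$$
Therefore
$$K=\int_0^1G\sqrt s\,ds-4+\int_0^1(G-2)s^{-3/2}ds\le\frac43+\frac47-4+\frac43<0,$$
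a contradiction.

**(b)** Let $m=1$ and suppose $J_1$ carries a barrier. By Lemma 3 we may assume $F=0$ on the collision ray. We work on the second sheet and bound $F(1,0)$ in two ways.

First follow $y=(1-x^2)/\sqrt2$ for $0\le x\le1$. On this curve $\rho^2=(1+x^4)/2$. Put $x=s^2$ and use the chord bound $(1+s^8)^{-1/2}\le1-(1-2^{-1/2})s^8$. Then (11) gives
$$F(1,0)\le2\int_0^1\sqrt{K_1K_2}\,ds,$$
where
$$K_1=3+2s^4,\qquad K_2=\tfrac12+2\sqrt2\,s^2-(2\sqrt2-2)s^{10}.$$
On $[0,\frac12]$ we have $\int K_1=1.5125$ and $\int K_2<0.368$. On $[\frac12,1]$ we have $\int K_1=1.8875$ and $\int K_2<1$. Applying Cauchy–Schwarz on each half,
$$F(1,0)<2\big(\sqrt{1.5125\cdot0.368}+\sqrt{1.8875}\big)<4.241<3\sqrt2 .$$

Next follow $y=-\sqrt3(x-1)$ for $1\le x\le X$. At the far end, $F=6\sqrt X+o(1)$. With $s=1/(2x-1)$,
$$\frac1{2x}+\frac2\rho=s\Big(\frac1{1+s}+\frac2{\sqrt{1-s(1-s)}}\Big)\le s\,(3+g),$$
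where
$$g=-\frac s{1+s}+s(1-s)+s^2(1-s)^2 .$$
Here we used $2(1-u)^{-1/2}\le2+u+u^2$ for $0\le u\le\frac14$. So the integrand in (11) is at most $3\sqrt{2s}\,(1+g/6)$. Integrating and letting $X\to\infty$,
$$F(1,0)\ge3\sqrt2-\frac{\sqrt2}4\int_0^1g\,s^{-3/2}ds=3\sqrt2+\frac{\sqrt2}4\Big(\frac\pi2-\frac43-\frac{16}{105}\Big)>3\sqrt2 .$$
The two bounds are incompatible. So $J_1$ is passable at $m=1$, and $\epsilon_1<1$.

**(c)** We construct a barrier on $J_1$ for small $m$. On the second sheet put $q=-y/x\in(-\infty,\sqrt3]$, $c=(1+q^2)^{-1/2}$ and $d=\sqrt3-q$. Let
$$F=\tfrac12\sqrt x\,\big(4+m+m\sigma(q)\big),$$
where $\sigma$ is bounded, continuous and piecewise $C^1$. Extend $F$ to the first sheet by odd reflection. With $E=\sigma-2q\sigma'$, conditions (6) become
$$D:=8c-E-\sigma'^2\ \ge\ \frac m{4M}(E-1)^2,\qquad\sigma(\sqrt3)=7.\tag{12}$$
We start from four pieces.

| Range | $\sigma$ | $D$ |
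|---|---|---|
| $q\le-1$ | $(8c+c^3)/3$ | $c^3\big[3+2c^2-c(1-c^2)(\frac83+c^2)^2\big]$ |
| $-1\le q\le0$ | $3.6+2.05q+0.45q^2$ | $8c-7.8025-1.64q+0.54q^2$ |
| $0\le q\le\frac12$ | $3.6+2.05q$ | $8c-7.8025+2.05q$ |
| $\frac12\le q\le\sqrt3$ | $\frac12(11+q^2)-\frac23d^2$ | $8c-\frac12(11-q^2)-\frac{10}9d^2$ |

The function $c''(q)$ is even. It increases on $[0,\sqrt{3/2}]$ and decreases afterwards. We check the rows in turn.

1. Here $c^2\le\frac12$ and $c(1-c^2)\le0.39$. The inequality $0.39(\frac83+c^2)^2<3+2c^2$ holds at $c^2=0$ and $c^2=\frac12$, hence in between by convexity. So $D\ge0$.
2. As a function of $|q|\in[0,1]$, $D$ is first concave and then convex. It is positive at both ends, with values $0.1975$ and $4\sqrt2-5.6225$. Its derivative at $|q|=1$ is $2.72-2\sqrt2<0$. So $D>0$.
3. Here $8c\ge8-4q^2\ge8-2q$, so $D>0$.
4. The function $D-d^2/72$ vanishes at $\sqrt3$ together with its first two derivatives. Its second derivative is $8c''-\frac54$, so it is first concave and then convex. Its value at $q=\frac12$ exceeds $0.07$. So $D\ge d^2/72$.

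The pieces agree at $q=0$. They jump downward at the other two junctions: from $2.003\ldots$ to $2$ at $q=-1$, and from $4.625$ to $4.613\ldots$ at $q=\frac12$.

Subtract constants from the first three pieces to make $\sigma$ continuous. Each constant exceeds $0.01$, so now $D\ge0.01$ on those pieces, and $E$ is bounded there. On the last piece, $E-1=O(d)$. Hence (12) holds for all small $m$.

**(d)** As $m\to\infty$, we have $\ell\to\pi/3$ and $\sqrt{V/V(\ell)-1}\to0$ in $L^1_{\rm loc}$. So the solution of (5) with $\nu(\pi)=0$ satisfies
$$\nu/v\to\sin\tfrac12(\phi-\pi)$$
uniformly on $|\phi-\pi|\le3\pi/4$. This interval contains $J_2$ for large $m$. Hence $J_2$ is passable for large $m$.

**(e)** Put $\lambda=1/(1+4m)$. The inequality $(1+u)^{-1/2}\ge1-u/2$ gives
$$V/V(0)\ge1+\lambda\big(|\sec\phi|-1-4\sin^2\phi\big).$$
Since $|\sec\phi|$ is not integrable, we can fix a continuous function $\beta$ on $[0,\pi]$ with
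$$0\le8\beta\le|\sec\phi|-1,\qquad\int_0^\pi\beta=\frac{9\pi}2 .$$
Let $k=\frac12(1-9\lambda)$ and $\chi(\phi)=k\phi+\lambda\int_0^\phi\beta$, and put $n=\sqrt{2V(0)}\,\sin\chi$.

For small $\lambda$, the function $\chi$ increases from $0$ to $\frac\pi2$. Moreover
$$\cos\chi\ge\sin\big(k(\pi-\phi)\big)\ge k\sin\phi,\qquad 4\chi'^2-1\le-17\lambda+8\lambda\beta,\qquad 17k^2\ge4 .$$
Therefore
$$\frac{n^2+4n'^2}{2V(0)}=1+(4\chi'^2-1)\cos^2\chi\le1-4\lambda\sin^2\phi+8\lambda\beta\le\frac V{V(0)} .$$
So $n$ has the required properties. ∎
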